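\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}_A}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Massive Dirac in Aharonov--Bohm fields: a short proof]{Dispersive estimates for massive Dirac equations\\ in Aharonov--Bohm magnetic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dispersive estimates; Strichartz estimates; Aharonov--Bohm potential; Dirac equation}
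\subjclass[2020]{42B37, 35Q40, 35Q41}

\begin{abstract}
We give a short proof of the time decay estimates of Cacciafesta, D'Ancona, Yin and Zhang for the massive Dirac equation in an Aharonov--Bohm field. The localized spectral density is shown to be H\"older continuous of order $1/2$ in $L^1$ as a function of the energy, across the thresholds $\pm m$, and the decay then follows from the Riemann--Lebesgue lemma. The same argument covers all energies, all fluxes and both angular sectors, with constants independent of the mass. We also reprove their Strichartz estimates, without square functions and including the flux $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the results of \cite{CDYZ} on the Cauchy problem
\begin{equation}\label{eq:dirac}
 i\partial_tu+\D u=0,\qquad u(0,x)=f(x),\qquad u:\R_t\times\R^2_x\to\C^2 .
\end{equation}
Here $\D$ is the Dirac operator with mass $m>0$,
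\begin{equation}\label{eq:op}
\D=\begin{pmatrix}
 -m & (i\partial_1+A^1)-i(i\partial_2+A^2)\\
 (i\partial_1+A^1)+i(i\partial_2+A^2) & m
\end{pmatrix},
\end{equation}
and $A(x)=\alpha|x|^{-2}(-x_2,x_1)$ is the Aharonov--Bohm potential \cite{AB} with flux $\alpha\in(0,1)$. We set
\[
 \beta=\min\{\alpha,1-\alpha\},\qquad q(\alpha)=2/\beta .
\]

Decay estimates for the scalar Schr\"odinger, wave and Klein--Gordon equations with this potential are due to \cite{FFFP}, \cite{FZZ} and \cite{GYZZ}. For the massless Dirac equation, smoothing and generalized Strichartz estimates are in \cite{CF,CYZ}, and pointwise decay is in \cite{CDYZ0}. With a positive mass, Strichartz estimates with an angular average were proved in \cite{CDS}.

Pointwise decay for the massive equation was obtained in \cite{CDYZ}, which contains the only proof known to us. That proof takes the regular angular modes from the Klein--Gordon estimates of \cite{GYZZ}. For the singular mode it inserts the oscillatory expansion of the Bessel functions on a fixed frequency shell. It then makes a second dyadic decomposition near $\pm m$, and uses van der Corput's lemma for $\alpha=1/2$. The $L^{q'}\to L^q$ bound comes from a splitting of the kernel into four pieces, done once for each energy regime. We shall need none of these steps.

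\medskip

Let us fix the notation. In polar coordinates $(r,\vartheta)$, the $k$-th \emph{channel}, $k\in\Z$, consists of the $L^2$ spinors $(e^{ik\vartheta}f_1(r),e^{i(k+1)\vartheta}f_2(r))^T$. We write $P_0$ for the orthogonal projection on the channel $k=0$, and $P_\perp=I-P_0$. The symbol $\D$ always denotes the distinguished self-adjoint extension used in \cite{CDYZ}, recalled in Definition~\ref{def:SA}. We put
\[
 \Pi_\perp^\pm=\mathbf 1_{(0,\infty)}(\pm\D)P_\perp,\qquad
 \|f\|_{H^s_A}=\|(I+\D^2)^{s/2}f\|_{L^2},\qquad
 \varphi_j(\lambda)=\varphi(2^{-j}\lambda).
\]
The weights act on one spinor component only. Let $\Lambda(v)=\diag(v,1)$ if $\alpha\le1/2$, let $\Lambda(v)=\diag(1,v)$ if $\alpha>1/2$, and set
\[
 W_j=\Lambda\big((1+(2^j|x|)^{-\beta})^{-1}\big),\qquad
 W_{\varepsilon,\alpha}=\Lambda\big((1+|x|^{-\beta-\varepsilon})^{-1}\big).
\]

The main result is \cite[Theorem~1.1]{CDYZ}, with the addition that the constants are uniform in the mass.

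\begin{theorem}[Time decay estimates]\label{thm:decay}
Let $\alpha\in(0,1)$, and let $\varphi\in C_c^\infty([1,2])$ and $\widetilde\varphi\in C_c^\infty([1/4,4])$ satisfy $\varphi\widetilde\varphi=\varphi$. For all $j\in\Z$, $t\in\R$ and $f\in L^2(\R^2;\C^2)$,
\begin{equation}\label{est:reg}
 \|\varphi_j(|\D|)e^{it\D}P_\perp f\|_{L^\infty}
 \le C2^{2j}(1+2^j|t|)^{-\frac12}\sum_\pm\|\widetilde\varphi_j(|\D|)\Pi_\perp^\pm f\|_{L^1}.
\end{equation}
Put $f_j=\widetilde\varphi_j(|\D|)P_0f$. For every $g\in L^2(\R^2;\C^2)$, and in particular for $g=f_j$,
\begin{equation}\label{est:weighted}
 \|W_je^{it\D}\varphi_j(|\D|)P_0W_jg\|_{L^\infty}
 \le C2^{2j}(1+2^j|t|)^{-\frac12}\|g\|_{L^1}.
\end{equation}
Finally, if $2\le q<q(\alpha)$, then
\begin{equation}\label{est:q}
 \|e^{it\D}\varphi_j(|\D|)P_0f\|_{L^q}
 \le C2^{2j(1-\frac2q)}(1+2^j|t|)^{-\frac12(1-\frac2q)}\|f_j\|_{L^{q'}} .
\end{equation}
The right-hand sides may be infinite. The constant $C$ depends only on $\alpha$, $\varphi$ and, in \eqref{est:q}, on $q$.
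\end{theorem}

\begin{remark}[The mechanism]\rm
For $z\ge1$ both $J_\nu(z)$ and $J_\nu'(z)$ are $O(z^{-1/2})$. Hence
\[
 |J_\nu(z+z\delta)-J_\nu(z)|\lesssim z^{-1/2}\min\{1,z\delta\}\le\delta^{1/2}.
\]
So $\xi\mapsto J_\nu(\xi r)$ has a H\"older bound of order $1/2$ which does not deteriorate as $r\to\infty$. The propagator is the Fourier transform, in the energy variable, of a product of two such functions, and a H\"older bound of order $1/2$ gives the decay $|t|^{-1/2}$. The thresholds and the negative Bessel orders only affect one elementary integral, \eqref{eq:final} below. The estimate \eqref{est:q} then takes a single interpolation, because the localized flow is bounded on $L^2$ even after multiplication by a weight that \emph{grows} at the origin.
\end{remark}

We also give short proofs of the other three results, \cite[Theorems~1.2--1.4]{CDYZ}. In these the constants may depend on $m$. The last two are stated in \cite{CDYZ} for $\alpha\ne1/2$ only.

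\begin{theorem}[Strichartz estimates for the regular component]\label{thm:strireg}
Let $\alpha\in(0,1)$ and $\eta\in[0,1]$. Let $(p,q)\in(2,\infty)^2$ or $(p,q)=(\infty,2)$, with
\begin{equation}\label{eq:adm}
 \frac2p+\frac{1+\eta}q\le\frac{1+\eta}2,\qquad
 s=(2+\eta)\Big(\frac12-\frac1q\Big)-\frac1p .
\end{equation}
Then $\|e^{it\D}P_\perp f\|_{L^p_tL^q_x}\le C\|P_\perp f\|_{H^s_A}$.
\end{theorem}

\begin{theorem}[Weighted Strichartz estimates for the singular component]\label{thm:striw}
Let $\alpha\in(0,1)$, $\varepsilon>0$ and
\[
 q(\alpha)\le q<\infty,\qquad \frac2{1-\beta}<p\le\infty,\qquad
 \theta>\frac{\beta-2/q}{\beta+\varepsilon},\qquad s=1-\frac1p-\frac2q .
\]
Then $\|W_{\varepsilon,\alpha}^\theta e^{it\D}P_0f\|_{L^p_tL^q_x}\le C\|P_0f\|_{H^s_A}$.
\end{theorem}

\begin{theorem}[Strichartz estimates for the singular component]\label{thm:stri0}
Let $\alpha\in(0,1)$. Let $(p,q)=(\infty,2)$, or else $2<p\le\infty$, $2<q<q(\alpha)$ and $\frac1p+\frac1q<\frac12$. Then
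$\|e^{it\D}P_0f\|_{L^p_tL^q_x}\le C\|P_0f\|_{H^s_A}$ with $s=1-\frac1p-\frac2q$.
\end{theorem}

\begin{remark}[Sources]\rm
Several ingredients are borrowed.
\begin{itemize}
\item Lemma~\ref{lem:diag} is a matrix form of the relativistic Hankel transform of \cite{CF,CDS,CDYZ}.
\item Estimating a Fourier integral by a shift of half a period is classical \cite[Ch.~II, \S4]{Zyg}. For its use in threshold decay see \cite[Lemma~10.2]{JK} and \cite[Appendix~B]{KK}.
\item Proposition~\ref{prop:transfer} is implicit in the kernel formulas of \cite{FZZ,GYZZ}, which follow \cite{CT}. Its proof is their summation over the angular modes, applied directly to a general multiplier so that no resolvent is needed.
\item Interpolation between the weighted decay estimate and the plain $L^2$ bound appears in \cite{CDYZ0}, where it leaves a weight in the result.
\item The double dyadic sum in Proposition~\ref{prop:radial} is the one used in \cite{CYZ,CDS,CDYZ}. Combining local energy bounds with a radial Sobolev inequality is a familiar device for the free wave equation; see for instance \cite{JWY}.
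\end{itemize}
What we add is Lemma~\ref{lem:decay}, the $L^2$ endpoint \eqref{eq:L2w}, and the observation that one $L^2$ argument gives both Theorems~\ref{thm:striw} and~\ref{thm:stri0}. No estimate for an Aharonov--Bohm operator is quoted from the literature.
\end{remark}

{\bf Plan of the paper.}
Section~\ref{sec:pre} defines the operator and diagonalizes it. Theorem~\ref{thm:decay} is proved in Section~\ref{sec:disp}, and the Strichartz estimates in Section~\ref{sec:stri}.

\section{The self-adjoint extension and the Hankel transform}\label{sec:pre}

\subsection{The distinguished extension}
On the radial coefficients $(f_1,f_2)^T$ of the $k$-th channel, the expression \eqref{eq:op} acts as
\[
 d_k=\begin{pmatrix}
 -m & i\big(\partial_r+\frac{k+1-\alpha}r\big)\\[1mm]
 i\big(\partial_r+\frac{\alpha-k}r\big) & m
 \end{pmatrix}.
\]
Let $f_{\rm sing}=(K_\beta(\sqrt2mr),0)^T$ if $\alpha\le1/2$ and $f_{\rm sing}=(0,K_\beta(\sqrt2mr))^T$ if $\alpha>1/2$, where $K_\beta$ is the Macdonald function. Set $\mathcal C_k=C_c^\infty((0,\infty))^2$ for $k\ne0$, and $\mathcal C_0=C_c^\infty((0,\infty))^2+\C f_{\rm sing}$.

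\begin{definition}\label{def:SA}
The operator $\D$ is the orthogonal sum over $k\in\Z$ of the closures in $L^2(r\,dr)^2$ of the operators $d_k$ with domain $\mathcal C_k$. These closures are still denoted by $d_k$.
\end{definition}

This is the self-adjoint extension of \cite[Definition~2.1]{CDYZ}. Its self-adjointness is classical \cite{Ger}: the minimal operator has deficiency indices $(0,0)$ for $k\neq0$ and $(1,1)$ for $k=0$.

\subsection{Diagonalization}
We use the following standard facts on Bessel functions \cite{Wat}. For fixed $\nu\ge-1/2$, with $\nu_-=\max\{0,-\nu\}$,
\begin{equation}\label{eq:bessel}
\begin{aligned}
 |J_\nu(z)|+z|J_\nu'(z)|&\lesssim z^{-\nu_-}&&(0<z\le1),\\
 |J_\nu(z)|+|J_\nu'(z)|&\lesssim z^{-1/2}&&(z\ge1).
\end{aligned}
\end{equation}
Moreover $|J_\nu|\le1$ if $\nu\ge0$, and for every real $\nu$
\begin{equation}\label{eq:rec}
 \Big(\partial_r\pm\frac\nu r\Big)J_\nu(\xi r)=\pm\xi J_{\nu\mp1}(\xi r).
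\end{equation}
For $\nu\ge-1/2$ the Hankel transform $\HH_\nu\phi(\xi)=\int_0^\infty J_\nu(\xi r)\phi(r)\,r\,dr$ is a unitary involution of $L^2(r\,dr)$.

Let $\epsilon_k=1$ if $k-\alpha\ge-1/2$ and $\epsilon_k=-1$ otherwise. Put $\nu_k=\epsilon_k(k-\alpha)$ and $\mu_k=\epsilon_k(k+1-\alpha)$. Then
\begin{equation}\label{eq:orders}
 \nu_k=|k-\alpha|,\quad\mu_k=|k+1-\alpha|\quad(k\ne0),\qquad
 \{\nu_0,\mu_0\}=\{-\beta,1-\beta\},
\end{equation}
and the order $-\beta$ belongs to the component on which the weights act. Define
\begin{gather*}
 E_k(z)=\diag\big(J_{\nu_k}(z),\epsilon_kJ_{\mu_k}(z)\big),\qquad
 U_k=\diag(\HH_{\nu_k},\epsilon_k\HH_{\mu_k}),\\
 M(\xi)=\begin{pmatrix}-m&i\xi\\-i\xi&m\end{pmatrix},\qquad
 \omega(\xi)=\sqrt{m^2+\xi^2}.
\end{gather*}

\begin{lemma}\label{lem:diag}
For every $k\in\Z$ we have $d_k=U_kMU_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, the differential expression $d_k$ maps $E_k(\xi r)$ to $E_k(\xi r)M(\xi)$. Since $M^*=M$, an integration by parts gives $U_kd_kf=MU_kf$ for $f\in\mathcal C_k$. Indeed, a boundary term can only arise for $f=f_{\rm sing}$. It is then a multiple of $rJ_{1-\beta}(\xi r)K_\beta(\sqrt2mr)$, which is $O(r^{2-2\beta})$ at zero and decays at infinity. Taking closures, we get $d_k\subset U_kMU_k$. Both operators are self-adjoint, so they coincide.
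\end{proof}

\subsection{Representation of the propagator}
Since $M^2=\omega^2I$, the lemma gives
\begin{equation}\label{eq:flow}
 |d_k|=U_k\,\omega\,U_k,\qquad
 e^{itd_k}=\sum_\pm U_k\,e^{\pm it\omega}\,\frac{\omega I\pm M}{2\omega}\,U_k .
\end{equation}
Let $\LL$ be the scalar Aharonov--Bohm Hamiltonian, which we define by
\[
 F(\sqrt\LL)\big(e^{ik\vartheta}\phi(r)\big)
 =e^{ik\vartheta}\,\HH_{|k-\alpha|}\big[F\,\HH_{|k-\alpha|}\phi\big],\qquad k\in\Z,
\]
and let it act on spinors componentwise. By \eqref{eq:orders} and \eqref{eq:flow},
\begin{equation}\label{eq:KG}
 |\D|P_\perp=\omega(\sqrt\LL)P_\perp,\qquad
 e^{it\D}P_\perp=\sum_\pm e^{\pm it\omega(\sqrt\LL)}\Pi_\perp^\pm .
\end{equation}

\section{Localized dispersive estimates}\label{sec:disp}

The dilation $f\mapsto f(2^j\,\cdot)$ conjugates the operator $\D$ of mass $m$ to $2^j$ times the operator of mass $2^{-j}m$, and it conjugates $W_j$ to $W_0$. It is therefore enough to prove Theorem~\ref{thm:decay} for $j=0$, with constants independent of $m$. We may assume $m<2$, as otherwise $\varphi(|\D|)=0$. In integrals over the energy $\rho$ we write $\xi=\sqrt{\rho^2-m^2}$, so that $\rho\,d\rho=\xi\,d\xi$.

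\subsection{The decay lemma}
Put $w_\nu(r)=1+r^\nu$ if $\nu<0$, and $w_\nu(r)=1$ if $\nu\ge0$.

\begin{lemma}\label{lem:decay}
Let $\nu,\mu\ge-1/2$. Let $b:[0,\infty)\to\C$ satisfy $|b|\le1$ and $|b(\xi')-b(\xi)|\le|\xi'-\xi|$, and let $b(\xi)=0$ unless $1\le\omega(\xi)\le2$. Then, for $t\in\R$ and $r,r'>0$,
\[
 \Big|\int_m^\infty e^{it\rho}\,b(\xi)J_\nu(\xi r)J_\mu(\xi r')\,d\rho\Big|
 \le C_{\nu,\mu}(1+|t|)^{-1/2}w_\nu(r)w_\mu(r').
\]
\end{lemma}

\begin{proof}
We first claim that, for $z,\delta>0$,
\begin{equation}\label{eq:holder}
 |J_\nu(z+z\delta)-J_\nu(z)|\lesssim\delta^{1/2}+z^{-\nu_-}\delta .
\end{equation}
If $z\ge1$, then by \eqref{eq:bessel} the left side is $\lesssim z^{-1/2}\min\{1,z\delta\}\le\delta^{1/2}$. If $z\le1$, then $|J_\nu'|\lesssim z^{-\nu_--1}$ on $[z,\infty)$, so the left side is $\lesssim z^{-\nu_-}\delta$.

Let $g(\xi)=J_\nu(\xi r)/w_\nu(r)$, and let $0<\xi\le2$ and $\xi'=\xi(1+\delta)$. Since $\nu_-\le1/2$, we have $1+(\xi r)^{-\nu_-}\lesssim\xi^{-1/2}w_\nu(r)$. Hence \eqref{eq:bessel} and \eqref{eq:holder} give
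\begin{equation}\label{eq:g}
 |g(\xi)|+|g(\xi')|\lesssim\xi^{-1/2},\qquad
 |g(\xi')-g(\xi)|\lesssim\delta^{1/2}+\xi^{-1/2}\delta .
\end{equation}
The same bounds hold for $J_\mu(\xi r')/w_\mu(r')$ and for $b$. The product $G$ of the three functions therefore satisfies
\begin{equation}\label{eq:G}
 |G(\xi)|\lesssim\xi^{-1},\qquad
 |G(\xi')-G(\xi)|\lesssim\xi^{-1/2}\delta^{1/2}+\xi^{-1}\delta .
\end{equation}

Set $B(\rho)=G(\xi)$ for $\rho>m$ and $B(\rho)=0$ for $\rho\le m$. This function vanishes outside $[1,2]$, and we must estimate $I(t)=\int_\R e^{it\rho}B(\rho)\,d\rho$. By \eqref{eq:G}, $|B|\,d\rho\lesssim d\xi$, which gives $|I(t)|\lesssim1$. Now let $h=\pi/|t|\le1/2$. Since $e^{ith}=-1$,
\[
 2|I(t)|\le\int_\R|B(\rho+h)-B(\rho)|\,d\rho .
\]
The region $\rho\le m+h$ contributes at most
\[
 2\int_m^{m+2h}|B|\,d\rho\lesssim\sqrt{(m+2h)^2-m^2}\lesssim h^{1/2}.
\]
In the region $\rho>m+h$ the integrand vanishes unless $1/2\le\rho\le2$. For such $\rho$ we have $h/2\le\xi^2\le4$ and $d\rho\le2\xi\,d\xi$. The momentum $\xi'=\xi(1+\delta)$ corresponding to $\rho+h$ satisfies
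\[
 \delta\le\frac{\xi'^2-\xi^2}{\xi^2}=\frac{2\rho h+h^2}{\xi^2}\le\frac{5h}{\xi^2}.
\]
By \eqref{eq:G}, this region contributes at most a constant times
\begin{equation}\label{eq:final}
 \int_{\sqrt{h/2}}^2\big(h^{1/2}\xi^{-1/2}+h\,\xi^{-2}\big)\,d\xi\lesssim h^{1/2}.
\end{equation}
Thus $|I(t)|\lesssim|t|^{-1/2}$ for $|t|\ge2\pi$, and the lemma follows.
\end{proof}

\subsection{The regular sector: proof of \eqref{est:reg}}
Uniform bounds on the free kernel $\frac1{2\pi}\HH_0F(|x-y|)$ of $F(\sqrt{-\Delta})$ carry over to $\LL$.

\begin{proposition}\label{prop:transfer}
If $F$ is bounded and compactly supported in $[0,\infty)$, then
\[
 \|F(\sqrt\LL)\|_{L^1\to L^\infty}\le C_\alpha\sup_{r>0}|\HH_0F(r)| .
\]
\end{proposition}

\begin{proof}
Fix $r,r'>0$, and define $\ell_1(s),\ell_2(s)\ge0$ by
\[
 \ell_1^2=r^2+r'^2-2rr'\cos s,\qquad \ell_2^2=r^2+r'^2+2rr'\cosh s .
\]
For $\nu>0$ one has the classical identity (which we believe goes back to \cite{DF})
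\begin{equation}\label{eq:DF}
 J_\nu(\xi r)J_\nu(\xi r')=\frac1\pi\int_0^\pi J_0(\xi\ell_1)\cos(\nu s)\,ds
 -\frac{\sin\pi\nu}\pi\int_0^\infty J_0(\xi\ell_2)e^{-\nu s}\,ds .
\end{equation}
To check it, recall the formulas of Weber and Schl\"afli \cite[\S13.31, \S6.22]{Wat}:
\begin{gather*}
 \int_0^\infty e^{-\tau\xi^2}J_\nu(\xi r)J_\nu(\xi r')\,\xi\,d\xi
 =\frac1{2\tau}e^{-\frac{r^2+r'^2}{4\tau}}I_\nu\Big(\frac{rr'}{2\tau}\Big),\\
 I_\nu(z)=\frac1\pi\int_0^\pi e^{z\cos s}\cos(\nu s)\,ds
 -\frac{\sin\pi\nu}\pi\int_0^\infty e^{-z\cosh s-\nu s}\,ds .
\end{gather*}
Since $\int_0^\infty e^{-\tau\xi^2}J_0(\xi\ell)\,\xi\,d\xi=\frac1{2\tau}e^{-\ell^2/4\tau}$, they show that the two sides of \eqref{eq:DF} have the same Laplace transform in $\xi^2$. Both sides are bounded and continuous in $\xi$, so they are equal.

For $0<\lambda<1$, let $T_\lambda$ act as $\lambda^{|k|}F(\sqrt\LL)$ on the $k$-th angular mode. Then $T_\lambda\to F(\sqrt\LL)$ strongly in $L^2$ as $\lambda\to1$, so it suffices to bound the kernel of $T_\lambda$ uniformly in $\lambda$. Let $\vartheta$ be the difference of the polar angles. By \eqref{eq:DF}, this kernel equals
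\[
 \frac1{2\pi^2}\int_0^\pi\HH_0F(\ell_1)\,\Theta_1(s)\,ds
 -\frac1{2\pi^2}\int_0^\infty\HH_0F(\ell_2)\,\Theta_2(s)\,ds ,
\]
where all sums and integrals converge absolutely and
\begin{align*}
 \Theta_1(s)&=\sum_{k\in\Z}\lambda^{|k|}e^{ik\vartheta}\cos((k-\alpha)s),\\
 \Theta_2(s)&=\sum_{k\in\Z}\lambda^{|k|}e^{ik\vartheta}\sin(\pi|k-\alpha|)\,e^{-|k-\alpha|s}.
\end{align*}
It remains to bound the $L^1$ norms of $\Theta_1$ and $\Theta_2$ independently of $\lambda$ and $\vartheta$.

With the Poisson kernel $\mathsf P(s)=\sum_k\lambda^{|k|}e^{iks}\ge0$, we have $2|\Theta_1(s)|\le\mathsf P(\vartheta+s)+\mathsf P(\vartheta-s)$. Hence $\int_0^\pi|\Theta_1|\,ds\le\pi$.

For $\Theta_2$, put $z=-\lambda e^{i\vartheta-s}$ and $\zeta=z/(1-z)$. Summing the geometric series over $k\le0$ and over $k\ge1$, we find
\[
 \frac{\Theta_2(s)}{\sin\pi\alpha}=e^{-\alpha s}(1+\bar\zeta)-e^{\alpha s}\zeta
 =e^{-\alpha s}-2\zeta\sinh(\alpha s)-2ie^{-\alpha s}\im\zeta .
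\]
The first two terms on the right have bounded $L^1(0,\infty)$ norm, because $|\zeta|\le(e^s-1)^{-1}$ and $0<\alpha<1$. Finally,
\[
 \im\zeta=\frac{\im z}{|1-z|^2}=\partial_s\arg(1-z)
\]
does not change sign as $s$ varies, and $|\arg(1-z)|<\pi/2$. Hence $\int_0^\infty|\im\zeta|\,ds\le\pi$.
\end{proof}

\begin{proof}[Proof of \eqref{est:reg}]
Let $F_\pm=e^{\pm it\omega}\varphi(\omega)$. By \eqref{eq:KG},
\[
 \varphi(|\D|)e^{it\D}P_\perp f=\sum_\pm F_\pm(\sqrt\LL)\,\widetilde\varphi(|\D|)\Pi_\perp^\pm f .
\]
Moreover $\HH_0F_\pm(r)=\int_m^\infty e^{\pm it\rho}\rho\varphi(\rho)J_0(\xi r)\,d\rho$. Since $|\omega'|\le1$, the function $\omega\varphi(\omega)$ is bounded and Lipschitz in $\xi$, uniformly in $m$. Lemma~\ref{lem:decay}, with $\nu=\mu=0$ and $r'\to0$, gives $|\HH_0F_\pm|\lesssim(1+|t|)^{-1/2}$. Now apply Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Weighted estimate in the singular sector: proof of \eqref{est:weighted}}
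Let $T=e^{it\D}\varphi(|\D|)P_0$. By \eqref{eq:flow}, the kernel of $T$ is
\[
 \frac1{2\pi}\diag(1,e^{i\vartheta})
 \Big(\sum_\pm\int_m^\infty e^{\pm it\rho}E_0(\xi r)\,\mathbf b_\pm(\xi)\,E_0(\xi r')\,d\rho\Big)
 \diag(1,e^{-i\vartheta'}),
\]
where $\mathbf b_\pm=\frac12\varphi(\omega)(\omega I\pm M)$. The entries of $\mathbf b_\pm$ are bounded and Lipschitz in $\xi$, uniformly in $m$. Thus Lemma~\ref{lem:decay} applies to all four entries of the kernel. Since $W_0=\diag(w_{\nu_0},w_{\mu_0})^{-1}$, it gives
\begin{equation}\label{eq:Linf}
 \|W_0TW_0\|_{L^1\to L^\infty}\lesssim(1+|t|)^{-1/2},
\end{equation}
which is \eqref{est:weighted}.\qed

\subsection{Unweighted estimate in the singular sector: proof of \eqref{est:q}}
Let $w=1+|x|^{-\beta}$ and $\sigma=q/2-1\ge0$. The projection $S=\mathbf 1_{[0,2]}(|\D|)P_0$ satisfies $T=STS$. By \eqref{eq:flow}, the Cauchy--Schwarz inequality and the first bound in \eqref{eq:g}, we have $|Sf(x)|\lesssim w(x)\|f\|_{L^2}$. We use this for $|x|\le1$, and $w\le2$ for $|x|>1$:
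\[
 \|w^\sigma Sf\|_{L^2}^2\lesssim\Big(1+\int_{|x|\le1}w^q\,dx\Big)\|f\|_{L^2}^2 .
\]
The integral is finite because $q<2/\beta$. As $w^\sigma Tw^\sigma=(w^\sigma S)\,T\,(w^\sigma S)^*$, it follows that
\begin{equation}\label{eq:L2w}
 \|w^\sigma Tw^\sigma\|_{L^2\to L^2}\lesssim1 .
\end{equation}
On the other hand, \eqref{eq:Linf} implies $\|w^{-1}Tw^{-1}\|_{L^1\to L^\infty}\lesssim(1+|t|)^{-1/2}$.

Apply Stein's interpolation theorem \cite{Ste} to the family $w^zTw^z$, $-1\le\operatorname{Re}z\le\sigma$, tested on simple functions with compact support in $\R^2\setminus\{0\}$. At the pair $(L^{q'},L^q)$ the exponent of the weight is
\[
 \frac2q\,\sigma-\Big(1-\frac2q\Big)=0 .
\]
Therefore $\|T\|_{L^{q'}\to L^q}\lesssim(1+|t|)^{-\frac12(1-\frac2q)}$. Since $Tf=T\widetilde\varphi(|\D|)P_0f$, this proves \eqref{est:q} and completes the proof of Theorem~\ref{thm:decay}.\qed

\section{Strichartz estimates}\label{sec:stri}

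From now on the constants may depend on $m$, and $N$, $R$ denote powers of $2$. The case $(p,q)=(\infty,2)$ is the conservation of the $L^2$ norm, and we set it aside.

\subsection{The regular component: proof of Theorem~\ref{thm:strireg}}
Let $\Phi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2]$. Put $\psi_1=\Phi$ and $\psi_N=\Phi(\cdot/N)-\Phi(2\,\cdot/N)\ge0$ for $N\ge2$. The decay estimate for the \emph{free} Klein--Gordon equation in the plane \cite[Theorem~1(a),(c)]{GPW}, together with the trivial bound $O(N^2)$, reads
\[
 \sup_{r>0}|\HH_0(\psi_Ne^{it\omega})(r)|\lesssim N^{2+\eta}(1+N|t|)^{-\frac{1+\eta}2},
 \qquad N\ge1,\quad 0\le\eta\le1 .
\]
By Proposition~\ref{prop:transfer}, the same bound holds for the $L^1\to L^\infty$ norm of $(\psi_Ne^{it\omega})(\sqrt\LL)$. Let $V_N(t)=(\psi_N^{1/2}e^{it\omega})(\sqrt\LL)$. Interpolating with the $L^2$ bound and using \eqref{eq:adm}, we get
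\[
 \|V_N(t)V_N(t')^*\|_{L^{q'}\to L^q}\lesssim N^{2s}|t-t'|^{-2/p}.
\]
The Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument now give
\begin{equation}\label{eq:dyadic}
 \|V_N(t)g\|_{L^p_tL^q_x}\lesssim N^s\|g\|_{L^2}.
\end{equation}

We sum over $N$ by interpolation. Consider the pairs $(p_i,q_i)$ with $2<q_i<\infty$ on the segment
\[
 \frac1{p_i}=c\Big(\frac12-\frac1{q_i}\Big)
\]
through $(p,q)$, so that $0<c\le\frac{1+\eta}2$. They all satisfy \eqref{eq:adm} and $2<p_i<\infty$, and their exponents $s_i=(2+\eta-c)(\frac12-\frac1{q_i})$ are distinct. Let $\ell^s_a$ be the space of sequences $(g_N)$ in $L^2$ with $(N^s\|g_N\|_{L^2})\in\ell^a$. By \eqref{eq:dyadic}, the map $(g_N)\mapsto\sum_NV_N(t)g_N$ is bounded from $\ell_1^{s_i}$ to $L^{p_i}_tL^{q_i}_x$.

Suppose first that $p\le q$, and choose two distinct such pairs whose reciprocals have midpoint $(1/p,1/q)$. By \cite[Theorem~5.6.1]{BL} and \cite[Theorem~1.18.4]{Tri},
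\[
 (\ell_1^{s_0},\ell_1^{s_1})_{\frac12,p}=\ell^s_p\supset\ell^s_2,\qquad
 (L^{p_0}_tL^{q_0}_x,L^{p_1}_tL^{q_1}_x)_{\frac12,p}=L^p_tL^{q,p}_x\subset L^p_tL^q_x .
\]
Taking $g_N=\psi_N^{1/2}(\sqrt\LL)g$, we obtain
\begin{equation}\label{eq:KGstri}
 \|e^{it\omega(\sqrt\LL)}g\|_{L^p_tL^q_x}\lesssim\|(1+\LL)^{s/2}g\|_{L^2}.
\end{equation}
If $p>q$, then $(p,q)$ lies on the segment between $(\infty,2)$ and the pair with $p_i=q_i$, so \eqref{eq:KGstri} follows by complex interpolation. The theorem is now a consequence of \eqref{eq:KG} and \eqref{eq:KGstri}, with $g=\Pi_\perp^\pm f$ and $t$ replaced by $\pm t$.\qed

\subsection{The singular component: proof of Theorems~\ref{thm:striw} and~\ref{thm:stri0}}
Both theorems follow from one scalar estimate. Radial norms are taken with respect to $r\,dr$ or $\xi\,d\xi$.

\begin{proposition}\label{prop:radial}
Let $\nu\ge-1/2$ and $p,q\in[2,\infty]$, and assume
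\[
 \kappa:=1-\frac2p-\frac2q>0,\qquad 0\le a\le\kappa,\qquad a>\nu_--\frac2q .
\]
Then, with $s=1-\frac1p-\frac2q$,
\[
 \|\min\{1,r\}^a\,\HH_\nu(e^{it\omega}g)\|_{L^p_tL^q_r}\lesssim\|\omega^sg\|_{L^2}.
\]
\end{proposition}

\begin{proof}
By density, let $g$ have compact support in $(0,\infty)$. For $N,R\in2^\Z$ put
\begin{gather*}
 g_N=\mathbf 1_{[N,2N)}g,\qquad u_N=\HH_\nu(e^{it\omega}g_N),\\
 I_R=(R,2R),\qquad z=NR,\qquad \Omega=\omega(N).
\end{gather*}
We write $[X;Y]$ for the quantity equal to $X$ if $z\le1$ and to $Y$ if $z>1$.

Using \eqref{eq:bessel} and Cauchy--Schwarz when $z\le1$, and the unitarity of $\HH_\nu$ when $z>1$, we have
\[
 \|u_N\|_{L^\infty_tL^2(I_R)}\lesssim[z^{1-\nu_-};1]\,\|g_N\|_{L^2}.
\]
Plancherel's theorem in $t$ gives $\int|u_N(t,r)|^2dt=2\pi\int J_\nu(\xi r)^2|g_N|^2\,\omega\,\xi\,d\xi$. By \eqref{eq:bessel} again,
\[
 \|u_N\|_{L^2_tL^2(I_R)}\lesssim\Omega^{1/2}N^{-1}[z^{1-\nu_-};z^{1/2}]\,\|g_N\|_{L^2}.
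\]
H\"older's inequality in $t$ then yields
\begin{equation}\label{eq:LE}
 \|u_N\|_{L^p_tL^2(I_R)}\lesssim\Omega^{1/p}N^{-2/p}[z^{1-\nu_-};z^{1/p}]\,\|g_N\|_{L^2}.
\end{equation}

Let $\ell=\min\{R,1/N\}$. By \eqref{eq:rec}, $\partial_ru_N=\frac\nu ru_N-\HH_{\nu+1}(e^{it\omega}\xi g_N)$, so $\ell\,\partial_ru_N$ also satisfies \eqref{eq:LE}. Since $I_R$ has length at least $\ell$ and $r\simeq R$ on it, the one-dimensional Sobolev inequality gives
\[
 \|v\|_{L^q(I_R)}\lesssim(R\ell)^{\frac1q-\frac12}\big(\|v\|_{L^2(I_R)}+\ell\|v'\|_{L^2(I_R)}\big),
\]
where $R\ell=N^{-2}[z^2;z]$. Also $\min\{1,r\}^a\lesssim[N^{-a}z^a;1]$ on $I_R$. Altogether,
\[
 \|\min\{1,r\}^au_N\|_{L^p_tL^q(I_R)}\lesssim
 \Omega^{1/p}\big[N^{\kappa-a}z^{a+\frac2q-\nu_-};\,N^\kappa z^{-\kappa/2}\big]\|g_N\|_{L^2}.
\]
Now $N\le\Omega$, $m\le\Omega$, $0\le a\le\kappa$ and $\kappa+1/p=s$. The right side is therefore $\lesssim\min\{z,1/z\}^\gamma\|\omega^sg_N\|_{L^2}$, where $\gamma=\min\{a+\frac2q-\nu_-,\frac\kappa2\}>0$. Since $p,q\ge2$, the square of the norm in $L^p_tL^q_r$ is at most the sum over $R$ of the squares of the norms in $L^p_tL^q(I_R)$. Finally, by Young's inequality for sequences,
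\[
 \sum_R\Big(\sum_N\min\{NR,(NR)^{-1}\}^\gamma\|\omega^sg_N\|_{L^2}\Big)^2
 \lesssim\|\omega^sg\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:striw} and~\ref{thm:stri0}]
By \eqref{eq:flow}, each component of $e^{it\D}P_0f$ is, up to a factor of modulus one, a sum of two terms $\HH_\nu(e^{\pm it\omega}g_\pm)$. Here $\nu\in\{-\beta,1-\beta\}$ and $\|\omega^sg_\pm\|_{L^2}\lesssim\|P_0f\|_{H^s_A}$. In Theorem~\ref{thm:stri0} we have $\kappa>0$ and $\beta<2/q$, so Proposition~\ref{prop:radial} applies to both components with $a=0$.

In Theorem~\ref{thm:striw} the hypotheses say that $\beta-2/q\ge0$, and that both $\kappa$ and $\theta(\beta+\varepsilon)$ exceed $\beta-2/q$. For $\nu=1-\beta$ we take $a=0$, which is allowed because $q<\infty$. For $\nu=-\beta$ we take $a=\min\{\kappa,\theta(\beta+\varepsilon)\}$, and use $(1+r^{-\beta-\varepsilon})^{-\theta}\le\min\{1,r\}^a$.
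\end{proof}

\end{document}
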